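\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2.5cm,right=3cm,left=3cm,bottom=2.5cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle #1\rangle}

\begin{document}

\title{On the spectral distance for free products of spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether Connes' distance on a reduced free product induces the
weak$^*$ topology when it does so on each factor. Ozawa and Rieffel
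proved this under a Haagerup-type condition, which fails already for
the two-torus. We prove it for a class of factors that contains all
closed connected Riemannian manifolds, all noncommutative tori and all
finite-dimensional algebras. In general the answer is negative: every
non-trivial factor has a free product of infinite diameter with some
commutative spectral metric space. This space satisfies the hypotheses
of our positive theorem, except for a rate of decay.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M$ be a closed connected Riemannian manifold, with Laplacian
$\Delta$ and normalized volume $\tau$. The data
\begin{equation}\label{eq:manifold}
\A=C^\infty(M),\qquad \HH=L^2(\A,\tau),\qquad D=\sqrt{\Delta}
\end{equation}
form a spectral triple in which $\HH$ is the GNS space of a trace and
$D$ is a positive operator vanishing on the constants. The triples of
Connes on group algebras \cite{Con89}, and those of Voiculescu on
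filtered algebras with a trace \cite{Voi90}, have the same form. Each
of them defines a distance between states,
\begin{equation}\label{eq:dist}
d_D(\varphi,\psi)=\sup\big\{\varphi(a)-\psi(a)\,:\,
a=a^*\in\A,\ \|[D,a]\|\leq 1\big\}.
\end{equation}
One speaks of a \emph{spectral metric space} when $d_D$ induces the
weak$^*$ topology, that is, when one obtains a compact quantum metric
space in the sense of Rieffel \cite{Rie98}.

Triples of this form have a natural free product. Its Hilbert space is
spanned by the reduced words in the eigenvectors $\beta$ of the factors,
and if $E(\beta)$ denotes the eigenvalue of $\beta$, then
\begin{equation}\label{eq:freeD}
D(\beta_1\cdots\beta_k)=
\big(E(\beta_1)+\dots+E(\beta_k)\big)\,\beta_1\cdots\beta_k .
\end{equation}
The question we address is whether a free product of spectral metric
spaces is a spectral metric space.

The only general result we know is that of Ozawa and Rieffel
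\cite{OR05}. They proved that a filtered algebra is a spectral metric
space if $\|P_m aP_l\|\leq C\|a\|_2$ for every eigenvector $a$ of $D$,
where the $P_m$ are the eigenprojections, and that this
\emph{Haagerup-type condition} passes to free products. The same
criterion has since been applied to free graph algebras \cite{AHP} and
to $q$-Gaussians \cite{JL26}. However it fails for $\Z^2$, that is for
the two-torus \cite[Prop.~5.2]{OR05}, and hence for any free product
having this factor. Groups of polynomial growth were handled by a
different method \cite{Rie02,CR17}, which does not apply to their free
products. For tensor products the corresponding question was raised by
Kaad \cite{Kaa23}, who answered it positively under a matricial
hypothesis; see \cite{AK26} for products of groups. The metric property
is not automatic, even for word lengths \cite{Kli26}.

In this paper we show that the answer for free products is negative in
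general, and positive as soon as the factors satisfy a splitting
condition and a mild quantitative estimate. To each factor we attach a
function $\omega(t)$, the largest norm of a matrix over the algebra
with Lipschitz norm at most $1$ and $L^2$ norm at most $t$. We prove
that the free product of split factors is a spectral metric space
whenever
\begin{equation}\label{eq:dini}
\int_0^1\omega(t)^{1/3}\,\frac{\de t}{t}<\infty .
\end{equation}
In particular this holds for any finite family of triples
\eqref{eq:manifold}, with no restriction on dimension or curvature. If
the dimensions are at most $n$, the free product satisfies the
Nash-type inequality
\begin{equation}\label{eq:nash}
\|a\|\leq C\big(\|a\|+\|[D,a]\|\big)^{1-\theta}\,\|a\|_2^{\theta},
\qquad \theta=\frac1{3n+7}.
\end{equation}
On the other hand, \eqref{eq:dini} cannot be replaced by
$\omega(t)\to0$. We construct a commutative filtered spectral metric
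space, split and with $\omega(t)\to0$, whose free product with $\C^2$
has two states at infinite distance. It satisfies Kaad's hypothesis,
so that free products and tensor products behave differently.

The difficulty is that an element of a free product acts on every
letter of a long word, and these contributions add up. Estimating them
one at a time loses a factor which depends on the length of the word.
We estimate instead the trilinear form $\tau(abc)$, in which each of
the three elements may play the role of the operator, and then apply
De Giorgi's iteration \cite{DG57} to spectral distributions.

In \S\ref{sec:def} we give the definitions and the two conditions on
the factors. These are checked for manifolds and tori in
\S\ref{sec:examples}. The positive result is stated and proved in
\S\ref{sec:main}, and the counterexample is in \S\ref{sec:counter}.

\section{Spectral distance and free products}\label{sec:def}

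Inner products are linear in the first variable. The letter $C$ denotes
constants that depend only on the triples under consideration, and may
change from line to line.

\subsection{Tracial triples}

Let $\A$ be a unital $*$-algebra with a faithful tracial state $\tau$,
acting by bounded operators on $\HH=L^2(\A,\tau)$. We use the same
symbol for $a$ as an operator and as a vector, with norms $\|a\|$ and
$\|a\|_2$. For $D$ self-adjoint on $\HH$, we call $(\A,\tau,D)$ a
\emph{tracial triple} if:
\begin{itemize}\itemsep=0pt
\item[a)] $\HH$ has an orthonormal basis $\{1\}\cup\B$ of self-adjoint
elements of $\A$, with $D1=0$ and $D\beta=E(\beta)\beta$ for
$\beta\in\B$, where the $E(\beta)$ are positive and only finitely many
lie below any given bound;
\item[b)] every $a\in\A$ preserves the domain of $D$, and
$L(a):=\|[D,a]\|$ is finite;
\item[c)] the linear span $\F$ of the basis is dense in $\A$ for the
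norm $\|a\|_L:=\|a\|+L(a)$.
\end{itemize}
The triple is \emph{filtered} if $\A=\F$, the eigenvalues are integers,
and the span $\A_{(m)}$ of the eigenvectors with eigenvalue at most $m$
satisfies $\A_{(m)}\A_{(l)}\subset\A_{(m+l)}$. Every filtered algebra
with a faithful trace in the sense of \cite{OR05} is of this kind,
condition b) being \cite[Lemma~1.1]{OR05}.

The norm $\|\cdot\|_L$ makes the operators satisfying b) into a Banach
algebra. The trace is faithful on the $C^*$-closure of $\A$, because
$1$ is cyclic for the right multiplications. Moreover
\begin{equation}\label{eq:L2}
\|Da\|_2=\|[D,a]1\|_2\leq L(a).
\end{equation}
By \cite[Thm.~1.8]{Rie98} and \cite[Prop.~1.3]{OR05}, the triple is a
spectral metric space if and only if
\begin{equation}\label{eq:ball}
\big\{a=a^*\in\A\,:\,\tau(a)=0,\ L(a)\leq1\big\}
\end{equation}
is totally bounded in operator norm.

We need the following standard estimate, a version of which is the
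starting point of \cite{CR17}.

\begin{lemma}\label{lem:gap}
Let $X$ be self-adjoint and let $T$ be a bounded operator with $[X,T]$
bounded. If $I,J$ are bounded intervals at distance $g>0$, then
$\|1_I(X)\,T\,1_J(X)\|\leq g^{-1}\|[X,T]\|$.
\end{lemma}
\begin{proof}
Changing $X$ into $-X$ if needed, assume that $I$ is to the right of
$J$. Then
$$
1_I(X)T1_J(X)=\int_0^\infty e^{-tX}1_I(X)\,[X,T]\,1_J(X)e^{tX}\,\de t ,
$$
and the integrand has norm at most $e^{-tg}\|[X,T]\|$.
\end{proof}

\subsection{Free products of tracial triples}\label{sec:free}

Let $(\A_i,\tau_i,D_i)$, $1\leq i\leq q$, be tracial triples. Let $\A$
be their algebraic free product and $\tau$ the free product trace
\cite{VDN}. The elements of the sets $\B_i$ are called \emph{letters}.
A product of letters is \emph{reduced} if consecutive letters come from
different factors, and by a \emph{word} we mean a reduced product,
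including the empty one $1$. The words form an orthonormal basis of
$\HH=L^2(\A,\tau)$, and we write $a=\sum_x a_x\,x$. For a word $x$, the
adjoint $x^*$ is the reversed word, $|x|$ is the number of letters, and
the \emph{energy} $E(x)$ is the sum of their eigenvalues. The operator
$D$ is defined by \eqref{eq:freeD}.

Splitting off the first letter when it belongs to $\B_i$, one writes
\begin{equation}\label{eq:left}
\HH=\HH_i\otimes\K_i',\qquad D=D_i\otimes1+1\otimes N',
\end{equation}
where $\K'_i$ is spanned by the words that do not begin in $\B_i$.
Since $a\in\A_i$ acts as $a\otimes 1$, the seminorm $L$ restricts on
$\A_i$ to that of the factor. It follows that $(\A,\tau,D)$ is a
tracial triple: b) and c) hold because $\|\cdot\|_L$ is
submultiplicative, the span $\F$ being that of the words, and a
self-adjoint eigenbasis is obtained by combining $x$ and $x^*$. We will
always work with the basis of words.

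\subsection{Two conditions on the factors}

Let $(\A,\tau,D)$ be a tracial triple. Let $B$ be a square matrix of
any finite size with entries in $\F$, and $N$ a self-adjoint scalar
matrix of the same size. Put
$$
\|B\|_2^2:=\sum\nolimits_{u,v}\|B_{uv}\|_2^2,\qquad
K(B,N):=\|B\|+\|[N\otimes1+1\otimes D,B]\| .
$$
We say that the triple is \emph{split} if there is a constant $c_0$
such that, for all $B$ and $N$,
\begin{equation}\label{eq:split}
\|[N\otimes1,B]\|\leq c_0\,K(B,N).
\end{equation}
In a graded product of spectral triples such a bound always holds:
conjugation by the grading reverses the sign of one summand, which
separates the two \cite[\S4.1]{DM13}. The sums occurring in a free
product are not graded, and \eqref{eq:split} is a hypothesis. We will
verify it by a similar change of sign.

The \emph{modulus} of the triple is the function
\begin{equation}\label{eq:modulus}
\omega(t):=\sup\big\{\|B\|\,:\,K(B,N)\leq1,\ \|B\|_2\leq t\big\}.
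\end{equation}
It is non-decreasing and $\min\{t,1\}\leq\omega(t)\leq1$, the lower
bound coming from scalar $B$. For a commutative algebra, an upper bound
on $\omega$ expresses that small balls do not have too small a measure.

\section{Manifolds and tori}\label{sec:examples}

\begin{prop}\label{prop:manifold}
If $M$ has dimension $n\geq1$, then \eqref{eq:manifold} is a split
tracial triple, and $\omega(t)\leq Ct^{2/(n+2)}$.
\end{prop}
\begin{proof}
The operator $D$ is classical pseudodifferential of order one, with
principal symbol $|\xi|$ \cite{See67}. Real eigenfunctions give a), and
b) holds because $[D,f]$ has order zero. The map $f\mapsto[D,f]$ is
continuous on $C^\infty(M)$ by the closed graph theorem, and
eigenfunction expansions of smooth functions converge in $C^\infty(M)$.
This gives c).

Assume $K(B,N)\leq1$. The operator $[N\otimes1+1\otimes D,B]$ has order
zero. At the covector dual to a unit vector $v\in T_pM$ its principal
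symbol is
$$
[N,B(p)]-i\,\de B_p(v).
$$
The norm of an operator of order zero dominates that of its principal
symbol, as one sees by testing on rapidly oscillating functions
concentrated near $p$. Taking the half-sum and the half-difference of
the symbols at $v$ and $-v$, we get
$$
\|[N,B(p)]\|\leq1,\qquad \|\de B_p(v)\|\leq1 .
$$
The first inequality is \eqref{eq:split}. By the second,
$\|B(p)\|\geq\|B\|/2$ on some ball of radius $\|B\|/2\leq1/2$. This
ball has volume at least $C^{-1}\|B\|^n$, so that
$\|B\|^{n+2}\leq C\|B\|_2^2$.
\end{proof}

A noncommutative torus is spanned by unitaries $u^k$, $k\in\Z^n$, with
$u^ku^l$ proportional to $u^{k+l}$. With its canonical trace and
$Du^k=|k|_1u^k$ it is a filtered triple. The commutative case with
$n=2$ is the example of \cite[Prop.~5.2]{OR05}.

\begin{prop}\label{prop:torus}
A noncommutative $n$-torus is split, with $\omega(t)\leq Ct^{2/(n+2)}$.
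A finite-dimensional tracial triple is split, with $\omega(t)\leq Ct$.
\end{prop}
\begin{proof}
For the torus we take limits along rays, as in \cite{Rie02}. Assume
$K(B,N)\leq1$ and fix $e\in\{\pm1\}^n$. Right multiplication by
$u^{re}$ is a unitary commuting with $B$. It conjugates $D$ to the
operator with eigenvalues $|k+re|_1$, and for fixed $k$ and large $r$
these equal $rn+e\cdot k$. Letting $r\to\infty$ in the matrix elements
of the commutator, we obtain
$$
\big\|[N\otimes1,B]+\textstyle\sum_je_j\,\partial_jB\big\|\leq1,
\qquad\text{where}\quad\partial_ju^k=k_ju^k .
$$
Averaging over the signs gives $\|[N\otimes1,B]\|\leq1$ and
$\|\partial_jB\|\leq1$. Now average $B$ over the dual action of
$\mathbb{T}^n$ against a product of Jackson kernels of degree $r$. This
changes $B$ by at most $C/r$, and leaves at most $Cr^n$ Fourier
coefficients, none of which has increased in norm. Hence
$\|B\|\leq C/r+Cr^{n/2}\|B\|_2$, and we optimize over $r\geq1$.

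In finite dimension $D$ is bounded, which gives \eqref{eq:split}, and
$\|B\|\leq C\|B\|_2$ by expansion in the basis.
\end{proof}

\section{The metric property for free products}\label{sec:main}

Throughout this section $(\A,\tau,D)$ is the free product of tracial
triples $(\A_i,\tau_i,D_i)$, $1\leq i\leq q$, and $\omega$ is the
maximum of their moduli.

\begin{thm}\label{thm:main}
Assume that the factors are split and that \eqref{eq:dini} holds. Then:
\begin{itemize}\itemsep=0pt
\item[i)] there are $C,\delta_0>0$ such that, for all $a=a^*\in\A$ and
$0<\delta\leq\delta_0$,
\begin{equation}\label{eq:main}
\|a\|\leq\delta^{-1/2}\|a\|_2+
C\,L(a)\int_0^{2\delta^{1/4}}\omega(t)^{1/3}\,\frac{\de t}{t}\;;
\end{equation}
\item[ii)] the free product is a spectral metric space.
\end{itemize}
\end{thm}

Condition \eqref{eq:dini} holds if $\omega(t)=O(|\log t|^{-p})$ for
some $p>3$. For the examples of \S\ref{sec:examples} the integral in
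\eqref{eq:main} is at most $C\delta^{1/(6n+12)}$, and optimizing over
$\delta$ gives:

\begin{cor}\label{cor:manifolds}
Any finite free product of closed connected Riemannian manifolds of
dimension at most $n$, noncommutative tori of dimension at most $n$,
and finite-dimensional tracial triples is a spectral metric space and
satisfies \eqref{eq:nash}.
\end{cor}

For the proof we multiply all the $D_i$ by a common constant, so that
\emph{every letter has energy at least $1$}. If this constant is at
least $1$, the factors remain split and their moduli do not increase,
so we may keep the same function $\omega$. The main step is the
following estimate, proved in \S\ref{sec:tripods} and
\S\ref{sec:cubes}.

\begin{prop}\label{prop:tri}
Assume that the factors are split, and let $0<\eps\leq1$. If
$a,b,c\in\F$ all satisfy $\|\cdot\|_L\leq1$ and $\|\cdot\|_2\leq\eps$,
then
\begin{equation}\label{eq:tri}
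|\tau(abc)|\leq C\,\omega(\sqrt\eps)^{1/3}\,\eps^2 .
\end{equation}
\end{prop}

The bound $|\tau(abc)|\leq\eps^2$ is trivial. The point of
\eqref{eq:tri} is a gain that does not depend on the length of the
words occurring in $a$, $b$ and $c$.

\subsection{Tripods}\label{sec:tripods}

We sort the cancellations between words in the way that goes back to
Haagerup \cite{Haa79}; see \cite{RX06} for general free products. A
\emph{tripod} consists of three words $u_0,u_1,u_2$, its legs, and of a
centre $(\alpha,\beta,\gamma)$. The centre is either $(1,1,1)$ or a
triple of letters from one and the same $\B_i$, and we require that the
three products
$$
x=u_0\,\alpha\,u_1^*,\qquad y=u_1\,\beta\,u_2^*,\qquad
z=u_2\,\gamma\,u_0^*
$$
be reduced. Given $a,b,c\in\F$, the \emph{weight} of the tripod is
$\tau(\alpha\beta\gamma)\,a_xb_yc_z$. Only finitely many weights are
non-zero, and they are invariant under a simultaneous cyclic
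permutation of $(a,b,c)$, of the legs and of the centre.

\begin{lemma}\label{lem:tripod}
The sum of the weights of all tripods is $\tau(abc)$.
\end{lemma}
\begin{proof}
For $\beta,\gamma\in\B_i$ one has
$\beta\gamma=\delta_{\beta,\gamma}1+
\sum_{\alpha\in\B_i}\tau(\alpha\beta\gamma)\,\alpha$ in $\HH_i$. Apply
this repeatedly at the junction of two words $y$ and $z$. Each
factorization $y=u_1\beta u_2^*$, $z=u_2\gamma u_0^*$ with
$\beta,\gamma$ in the same $\B_i$ contributes
$\sum_\alpha\tau(\alpha\beta\gamma)\,u_1\alpha u_0^*$ to $yz$. There is
one further term $u_1u_0^*$ if $y=u_1u_2^*$ and $z=u_2u_0^*$ with
$u_1u_0^*$ reduced. Since $\tau(xyz)=\inner{yz,x^*}$, the claim follows
by linearity.
\end{proof}

We now fix $b\in\F$, and regard $c=\xi$ and $a^*=\eta$ as vectors, so
that $\tau(abc)=\inner{b\xi,\eta}$. The leg $u_0^*$ is then a common
suffix of a word of $\xi$ and a word of $\eta$. For a word $w$, put
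$$
\xi^w:=\sum_{v\,:\ vw\text{ reduced}}\xi_{vw}\,v,\qquad
\Phi_w(\xi,\eta):=\inner{b\,\xi^w,\eta^w},
$$
and let $\Psi_w(\xi,\eta)$ be the total weight of the tripods with
$u_0^*=w$. Deleting the suffix $w$ is a weight-preserving bijection
between the tripods of non-zero weight for $(\xi,\eta)$ in which
$u_0^*$ ends with $w$, and all tripods of non-zero weight for
$(\xi^w,\eta^w)$. By Lemma~\ref{lem:tripod}, $\Phi_w$ is therefore the
sum of the $\Psi_v$ over the words $v$ ending with $w$. Writing $v^-$
for $v\neq1$ with its first letter removed, we get
\begin{equation}\label{eq:PsiPhi}
\Psi_w=\Phi_w-\sum_{v\,:\ v^-=w}\Phi_v .
\end{equation}

There is a second expression for $\Psi_w$. Let $\K_i$ be the closed
span of the words that do not end in $\B_i$. The map
$u\otimes h\mapsto uh$ gives the mirror image of \eqref{eq:left},
\begin{equation}\label{eq:right}
\HH=\K_i\otimes\HH_i,\qquad D=N_i\otimes1+1\otimes D_i,
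\end{equation}
where $N_i$ is the restriction of $D$ to $\K_i$. For words
$u,v\in\K_i$ define
$$
B^i_{uv}:=\sum\nolimits_{\beta\in\B_i}b_{u\beta v^*}\,\beta .
$$
This is a matrix over $\F_i$ with finitely many non-zero entries, and
it acts on $\HH$ through \eqref{eq:right}. Let also $B^0$ be the scalar
matrix, indexed by all words, with $B^0_{uv}=b_{uv^*}$ if $uv^*$ is
reduced and $B^0_{uv}=0$ otherwise. Finally, let $\xi^{w,i}$ be the
part of $\xi^w$ supported on the words that end in $\B_i$. Sorting the
tripods by the type of their centre, we have
\begin{equation}\label{eq:PsiB}
\Psi_w(\xi,\eta)=\inner{B^0\xi^w,\eta^w}
+\sum_{i=1}^q\inner{B^i\xi^{w,i},\eta^{w,i}} .
\end{equation}

\begin{lemma}\label{lem:B}
Let $\|b\|_L\leq1$ and $\|b\|_2\leq\eps\leq1$. Then
$K(B^i,N_i)\leq2$ for $1\leq i\leq q$, and
$\|B^i\|\leq2\,\omega(\sqrt\eps)$ for $0\leq i\leq q$.
\end{lemma}
\begin{proof}
Let $i\geq1$, and let $S$ be the compression of $b$ to $\K_i$. For
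words $u,v\in\K_i$ and $\beta\in\B_i$, the trace property gives
$\inner{bv,u\beta}=\inner{b,u\beta v^*}=b_{u\beta v^*}$. Thus $b$ and
$B^i+S\otimes1$ agree on the vectors $v\otimes1$. Both commute with
right multiplication by $\A_i$, so
$$
b=B^i+S\otimes1 .
$$
Now $\|S\|\leq\|b\|$, and $[D,S\otimes1]=[N_i,S]\otimes1$, where
$[N_i,S]$ is the compression of $[D,b]$. Hence
$K(B^i,N_i)\leq2\|b\|_L\leq2$.

Since $|y|\leq E(y)$, equation \eqref{eq:L2} gives
$$
\|B^i\|_2^2\leq\sum\nolimits_y|y|\,|b_y|^2
\leq\|Db\|_2\|b\|_2\leq\eps ,
$$
and \eqref{eq:modulus}, applied to $B^i/2$, yields the bound on
$\|B^i\|$. Similarly
$\|B^0\|^2\leq\sum_y(|y|+1)|b_y|^2\leq2\eps$, and
$\sqrt\eps\leq\omega(\sqrt\eps)$.
\end{proof}

\subsection{The trilinear estimate}\label{sec:cubes}

Let $a,b,c$ be as in Proposition~\ref{prop:tri}. Let
$Q=I_0\times I_1\times I_2$ be a product of half-open intervals of the
same length $m\geq1$, and let $\Sigma_Q$ be the total weight of the
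tripods with $E(u_j)\in I_j$ for $j=0,1,2$. We denote by $a_Q$ the part
of $a$ supported on the words that can be written $u_0\alpha u_1^*$,
with $\alpha$ a letter or $1$, $E(u_0)\in I_0$ and $E(u_1)\in I_1$. We
define $b_Q$ and $c_Q$ by cyclic permutation.

\begin{lemma}\label{lem:cube}
One always has
\begin{subequations}
\begin{equation}\label{eq:near}
|\Sigma_Q|\leq C\,m\,\omega(\sqrt\eps)\,\|a_Q\|_2\|c_Q\|_2 .
\end{equation}
If $I_1$ and $I_2$ are at distance at least $2m$, then also
\begin{equation}\label{eq:far}
|\Sigma_Q|\leq C\,m^{-1/2}\,\|a_Q\|_2\|c_Q\|_2 .
\end{equation}
\end{subequations}
\end{lemma}
\begin{proof}
The sum $\Sigma_Q$ is unchanged if $a,c$ are replaced by $a_Q,c_Q$, so
we take $\xi=c_Q$ and $\eta=(a_Q)^*$. For $j=1,2$ consider the
commuting projections
$$
R_j:=1_{I_j}(D),\qquad P_j:=1_{I_j}(N_i)\otimes1 ,
$$
where the dependence of $P_j$ on $i$ is understood. As in
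\eqref{eq:PsiB},
\begin{equation}\label{eq:SigmaQ}
\Sigma_Q=\sum_{E(w)\in I_0}\Big(\inner{R_1B^0R_2\,\xi^w,\eta^w}
+\sum_{i=1}^q\inner{P_1B^iP_2\,\xi^{w,i},\eta^{w,i}}\Big).
\end{equation}
A word has at most $m+1\leq2m$ suffixes with energy in $I_0$. Therefore
\begin{equation}\label{eq:count}
\sum_{E(w)\in I_0}\|\xi^w\|_2^2\leq2m\,\|\xi\|_2^2 ,
\end{equation}
and the same holds for $\eta$. Lemma~\ref{lem:B} and the
Cauchy--Schwarz inequality give \eqref{eq:near}.

Assume now that $I_1,I_2$ are at distance at least $2m$. Let $\Sigma'$
be the right-hand side of \eqref{eq:SigmaQ} with $P_j$ replaced by
$R_j$. We estimate $\Sigma'$ and $\Sigma_Q-\Sigma'$ separately.

\smallskip\noindent\emph{The sum $\Sigma'$.} For every word $w$ put
$$
\xi_{[w]}:=1_{I_0}(E(w))\;1_{I_2+E(w)}(D)\,\xi,\qquad
\eta_{[w]}:=1_{I_0}(E(w))\;1_{I_1+E(w)}(D)\,\eta ,
$$
and agree that $\xi_{[w^-]}=\eta_{[w^-]}=0$ when $w=1$. By
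\eqref{eq:PsiB}, $\Sigma'=\sum_w\Psi_w(\xi_{[w]},\eta_{[w]})$. Using
\eqref{eq:PsiPhi} we sum by parts:
\begin{align}
\Sigma'&=\sum_w\Big(\Phi_w(\xi_{[w]},\eta_{[w]})
-\Phi_w(\xi_{[w^-]},\eta_{[w^-]})\Big)\notag\\
&=\sum_w\Phi_w(\xi_{[w]}-\xi_{[w^-]},\,\eta_{[w]})
+\sum_w\Phi_w(\xi_{[w^-]},\,\eta_{[w]}-\eta_{[w^-]}).\label{eq:parts}
\end{align}
The first arguments in \eqref{eq:parts} have their energies in
$I_0+I_2$, and the second ones in $I_0+I_1$. These two intervals are at
distance at least $m$, and deleting $w$ translates both by $-E(w)$. By
Lemma~\ref{lem:gap} and $L(b)\leq1$, each term $\Phi_w(\xi',\eta')$ in
\eqref{eq:parts} is at most $m^{-1}\|\xi'^{\,w}\|_2\|\eta'^{\,w}\|_2$
in absolute value.

Fix a word $z$ and let $w$ run through its suffixes, by increasing
length. The coefficient of $z$ in $\xi_{[w]}$ is $\xi_z$ when $E(w)$
lies in the interval $I_0\cap(E(z)-I_2)$, and is zero otherwise. So it
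is non-zero for at most $2m$ suffixes, and it changes at most twice.
This gives
$$
\sum_w\|(\xi_{[w]}-\xi_{[w^-]})^w\|_2^2\leq2\|\xi\|_2^2,\qquad
\sum_w\|(\xi_{[w^-]})^w\|_2^2\leq2m\|\xi\|_2^2 .
$$
The same bounds hold for $\eta$, and the second one also holds with
$[w]$ in place of $[w^-]$. By Cauchy--Schwarz,
$|\Sigma'|\leq4m^{-1/2}\|\xi\|_2\|\eta\|_2$.

\smallskip\noindent\emph{The difference.} The terms containing $B^0$
cancel. For $B=B^i$ with $i\geq1$, put $U=P_1BP_2$ and $V=R_1BR_2$.
Since $R_1UR_2=P_1VP_2$, we have
\begin{align*}
U-V={}&(1-R_1)P_1\,U+R_1\,U\,P_2(1-R_2)\\
&-(1-P_1)R_1\,V-P_1\,V\,R_2(1-P_2).
\end{align*}
By Lemmas~\ref{lem:gap} and~\ref{lem:B}, $\|V\|\leq1/m$. By the same
lemmas and \eqref{eq:split}, $\|U\|\leq c_0/m$.

A word has at most one factorization $u\gamma w$, with $\gamma$ a
letter, such that $E(u)\in I_2$ and $E(u\gamma)\notin I_2$. It also has
at most one such that $E(u)\notin I_2$ and $E(u\gamma)\in I_2$. Hence
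$$
\sum_w\|P_2(1-R_2)\xi^{w,i}\|_2^2\leq\|\xi\|_2^2,\qquad
\sum_w\|R_2(1-P_2)\xi^{w,i}\|_2^2\leq\|\xi\|_2^2 ,
$$
and similarly for $\eta$ with the index $1$. In each of the four terms
of $U-V$, one of the two vectors is estimated in this way and the other
by \eqref{eq:count}. Thus
$|\Sigma_Q-\Sigma'|\leq Cm^{-1}\sqrt{2m}\,\|\xi\|_2\|\eta\|_2$, which
proves \eqref{eq:far}.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:tri}.}
Fix $s\geq1$, and consider the dyadic cubes
$\prod_{j=0}^2[n_jm,(n_j+1)m)$ in $[0,\infty)^3$, with side $m=2^ks$,
$k\geq0$. Call such a cube \emph{separated} if $|n_j-n_l|\geq3$ for
some $j,l$. The subcubes of a separated cube are separated, and all
large enough cubes containing a given point are non-separated. So the
non-separated cubes of side $s$, together with the maximal separated
cubes, form a partition of $[0,\infty)^3$. The parent of a maximal
separated cube is not separated, so every cube of the partition
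satisfies $|n_j-n_l|\leq5$ for all $j,l$.

We claim that a word $x$ occurs in $a_Q$ for at most $11^3$ cubes $Q$
of the partition with a given side. Indeed, in a factorization
$x=u_0\alpha u_1^*$, making $u_0$ longer cannot make $u_1$ longer.
Hence two such cubes cannot satisfy both $n_0<n_0'$ and $n_1<n_1'$. As
$|n_0-n_1|\leq5$ and $|n_0'-n_1'|\leq5$, this forces
$|n_0-n_0'|\leq10$, and the claim follows. Consequently, for each side,
$\sum_Q\|a_Q\|_2^2\leq C\eps^2$, and likewise for $b$ and $c$.

By Lemma~\ref{lem:tripod}, $\tau(abc)=\sum_Q\Sigma_Q$. For the
non-separated cubes we use \eqref{eq:near}. In a separated cube two of
the intervals are at distance at least $2m$. After a cyclic permutation
of $(a,b,c)$ these are $I_1$ and $I_2$, and we use \eqref{eq:far}.
Summing by Cauchy--Schwarz for each side,
$$
|\tau(abc)|\leq C\Big(s\,\omega(\sqrt\eps)
+\sum_{k\geq0}(2^ks)^{-1/2}\Big)\eps^2 .
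$$
The choice $s=\omega(\sqrt\eps)^{-2/3}\geq1$ gives \eqref{eq:tri}.
\qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\mathcal{L}$ be the closure of $\F$ for $\|\cdot\|_L$. It is a
Banach algebra containing $\A$. By density and homogeneity,
\eqref{eq:tri} implies that for $b\in\mathcal{L}$,
$\Lambda\geq1$ and $0<\eps\leq1$,
\begin{equation}\label{eq:cubic}
\|b\|_L\leq\Lambda,\quad\|b\|_2\leq\eps
\qquad\Longrightarrow\qquad
|\tau(b^3)|\leq C_1\Lambda\,\omega(\sqrt\eps)^{1/3}\eps^2 .
\end{equation}
Fix a smooth $\chi:\mathbb{R}\to[0,1]$ that vanishes on $(-\infty,0]$
and equals $1$ on $[1,\infty)$, and write
$\chi'(x)=\int g(t)e^{itx}\de t$. For $a=a^*\in\A$, Duhamel's formula
gives $L(e^{ita})\leq|t|L(a)$. Hence the integral
$$
\chi(a)=\int g(t)\,\frac{e^{ita}-1}{it}\,\de t
$$
converges in $\mathcal{L}$, and $L(\chi(a))\leq C_2L(a)$ with
$C_2=\int|g|$.

\medskip
\noindent\textbf{Point (i).}
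If $L(a)=0$, then $a$ is a scalar by \eqref{eq:L2} and there is nothing
to prove. So we may assume $L(a)=1$. Let $\mu$ be the spectral
distribution of $a$ with respect to $\tau$. For $j\geq0$ put
$$
\delta_j:=2^{-j}\delta,\qquad
\sigma_j:=2C_1(1+C_2)\,\omega(\delta_j^{1/4})^{1/3}.
$$
By \eqref{eq:dini}, $\omega(t)\to0$ as $t\to0$, so we can choose
$\delta_0\leq1$ such that all $\sigma_j\leq1$. Let
$t_0=\delta^{-1/2}\|a\|_2$ and $t_{j+1}=t_j+\sigma_j$. We prove by
induction that
\begin{equation}\label{eq:level}
\mu\big((t_j,\infty)\big)\leq\delta_j .
\end{equation}
For $j=0$ this is Chebyshev's inequality. Assume it for $j$, and let
$b=\chi\big((a-t_j)/\sigma_j\big)$. Then $\|b\|_2\leq\delta_j^{1/2}$
and $\|b\|_L\leq(1+C_2)/\sigma_j$. By \eqref{eq:cubic},
$$
\mu\big((t_{j+1},\infty)\big)\leq\tau(b^3)
\leq\frac{C_1(1+C_2)}{\sigma_j}\,\omega(\delta_j^{1/4})^{1/3}\,\delta_j
=\delta_{j+1}.
$$
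This proves \eqref{eq:level}. Since $\tau$ is faithful, the support of
$\mu$ is the spectrum of $a$, and so $a\leq t_0+\sum_j\sigma_j$. The
same argument applies to $-a$. Finally, $\omega$ being non-decreasing,
$\sum_j\sigma_j$ is at most a constant times the integral in
\eqref{eq:main}. \qed

\medskip
\noindent\textbf{Point (ii).}
By \eqref{eq:L2} and the compactness of the resolvent of $D$, the set
\eqref{eq:ball} is totally bounded in $\HH$. Given $r>0$, choose
$\delta$ so that the second term in \eqref{eq:main} is at most $r$
whenever $L(a)\leq2$. Then two elements of \eqref{eq:ball} at distance
at most $r\delta^{1/2}$ in $\HH$ are at distance at most $2r$ in
operator norm. Hence \eqref{eq:ball} is totally bounded in operator
norm. \qed

\section{Why a rate is needed}\label{sec:counter}

The proof above uses \eqref{eq:dini} to sum the steps $\sigma_j$. We
show here that some assumption on the decay of $\omega$ is unavoidable,
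whatever the second factor is.

\begin{thm}\label{thm:counter}
Let $(\A_2,\tau_2,D_2)$ be any tracial triple with $\A_2\neq\C$. There
is a commutative filtered triple $(\A_1,\tau_1,D_1)$ such that:
\begin{itemize}\itemsep=0pt
\item[i)] it is a split spectral metric space, and its modulus tends to
$0$ at $0$;
\item[ii)] the free product of the two triples has a state at infinite
distance from $\tau$.
\end{itemize}
\end{thm}

Taking $\A_2=\C^2$, or $\A_2=C^\infty(M)$, we see that free products do
not preserve spectral metric spaces, nor even finiteness of the
diameter.

\subsection{A countable space with light points}

Let $X$ be the one-point compactification of the disjoint union of the
pairs $X_k=\{h_k,\ell_k\}$, $k\geq1$. Let $\A_1$ be the algebra of
functions that are constant near $\infty$. Given numbers
$0<\lambda_k\leq16^{-k}$, to be chosen later, $\tau_1$ is integration
against the probability measure
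$$
\nu(\ell_k)=\lambda_k2^{-k},\qquad\nu(h_k)=(1-\lambda_k)2^{-k}.
$$
Put $Y_k=X\setminus(X_1\cup\dots\cup X_k)$, so that $\nu(Y_k)=2^{-k}$,
and define the real unit vectors
$$
s_k:=2^{k/2}\,1_{X_k},\qquad g_k:=2^{(k-1)/2}\,(1_{X_k}-1_{Y_k}).
$$
Let $v_k$ be the real unit vector supported in $X_k$, orthogonal to
$s_k$ and positive at $\ell_k$. Then $1,g_1,v_1,\dots,g_k,v_k$ is an
orthonormal basis of the algebra $\mathcal{V}_k$ of functions constant
on $Y_k$. The letters and their energies are
$$
y_k^\pm:=\frac{g_k\pm v_k}{\sqrt2},\qquad
E(y_k^\pm):=4^k\pm r_k,\qquad r_k:=\lfloor\sqrt k\rfloor .
$$
In particular $0\leq D_1\leq2\cdot4^k$ on $\mathcal{V}_k$.

This triple is filtered. Indeed, for $j<k$ the function $y_j^\pm$ is
constant on the support of $y_k^\pm$. The product of two letters with
the same index $k$ lies in $\mathcal{V}_k$, and
$4^k+r_k\leq2(4^k-r_k)$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:counter}, point (i).}
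Assume $\|[N\otimes1+1\otimes D_1,B]\|\leq1$. For real $y,y'\in\A_1$
write $B(y,y')=\int B\,yy'\,\de\nu$, which is symmetric in $y$ and
$y'$. If $y,y'$ are basis vectors, the two matrices
$[N,B(y,y')]\pm(E(y)-E(y'))B(y,y')$ are coefficients of the commutator.
Hence
\begin{equation}\label{eq:coeff}
\|[N,B(y,y')]\|\leq1,\qquad|E(y)-E(y')|\,\|B(y,y')\|\leq1 .
\end{equation}
Let $m_k=B(g_k,g_k)$, the mean of $B$ over $Y_{k-1}$, and let
$n_k=B(v_k,v_k)$. Then
\begin{equation}\label{eq:system}
\begin{aligned}
n_k&=(1-\lambda_k)B(\ell_k)+\lambda_kB(h_k),\\
2m_k-m_{k+1}&=\lambda_kB(\ell_k)+(1-\lambda_k)B(h_k).
\end{aligned}
\end{equation}
This system can be solved for $B(\ell_k)$ and $B(h_k)$ with bounded
coefficients. By the first inequality in \eqref{eq:coeff}, $[N,m_k]$
and $[N,n_k]$ have norm at most $2$, so the triple is split.

Next, $m_k-n_k=2B(y_k^+,y_k^-)$ and
$m_k-m_{k+1}=2^{(k-1)/2}B(g_k,1)$. The second inequality in
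\eqref{eq:coeff} gives $\|m_k-n_k\|\leq1/r_k$ and
$\|m_k-m_{k+1}\|\leq2^{1-k}$. Since $m_k=B(\infty)$ for large $k$, we
deduce from \eqref{eq:system} that
\begin{equation}\label{eq:equi}
\|B(p)-B(\infty)\|\leq C/r_k\qquad\text{for all }p\in X_k .
\end{equation}
For $1\times1$ matrices, \eqref{eq:equi} shows that \eqref{eq:ball} is
totally bounded. In general it gives $\|B\|\leq C_k\|B\|_2+2C/r_k$ for
every $k$, where $C_k$ depends only on the masses of the points of
$X_1\cup\dots\cup X_k$. Thus the modulus tends to $0$. \qed

\begin{rem}
By \eqref{eq:equi} with $N=0$, replacing the values on $Y_k$ by the
value at $\infty$ is a unital completely positive approximation of
finite rank, whose error is uniform over all matrix sizes. So this
triple is a matrix spectral metric space in the sense of \cite{Kaa23}.
\end{rem}

We write $y_k=y_k^+$, and let $p_k\in\A_1$ be the indicator function of
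the point $\ell_k$.

\begin{lemma}\label{lem:pk}
One has $L(p_k)\leq4r_k$, $\inner{p_ky_k,y_k}\geq\frac14$ and
$\|p_k\|_2+\|D_1p_k\|_2\leq3\cdot4^k\sqrt{\lambda_k}$.
\end{lemma}
\begin{proof}
As an operator, $p_k$ is the projection onto the unit vector
$$
e_k=\sqrt{1-\lambda_k}\,v_k+\sqrt{\lambda_k}\,s_k .
$$
We have $(D_1-4^k)v_k=r_kg_k$, and $\|(D_1-4^k)s_k\|_2\leq4^k$ because
$s_k\in\mathcal{V}_k$. Hence
$L(p_k)\leq2\|(D_1-4^k)e_k\|_2\leq2(r_k+1)\leq4r_k$. Since
$\inner{g_k,s_k}>0$, we get
$\inner{p_ky_k,y_k}=\inner{y_k,e_k}^2\geq(1-\lambda_k)/2$. The last
bound follows from $p_k\in\mathcal{V}_k$ and
$\|p_k\|_2\leq\sqrt{\lambda_k}$.
\end{proof}

\subsection{A state at infinite distance}

The idea is to test the $k$-th letter of a long word with $p_k$. The
values of these tests add up, while their commutators with $D$ add in
quadrature.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:counter}, point (ii).}
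Fix a letter $\beta\in\B_2$, and consider the words
$$
x_1=1,\qquad x_{k+1}=y_1\beta\,y_2\beta\cdots y_k\beta .
$$
The multiplication operator $y_j-y_j(\infty)$ is self-adjoint with
range in $\mathcal{V}_j$, so $\|y_j\|_L$ has a bound that depends only
on $j$ and $\lambda_j$. Thus $\|x_k\|_L\leq M_k$, where $M_k$ depends
only on $\beta$ and $\lambda_1,\dots,\lambda_{k-1}$. We choose the
$\lambda_k\leq16^{-k}$ inductively, so that
\begin{equation}\label{eq:choice}
M_k^2\,4^k\sqrt{\lambda_k}\leq2^{-k}.
\end{equation}

Let $\Pi$ be the projection onto the span of the words that begin in
$\B_1$. It commutes with $D$, and in the decomposition \eqref{eq:left}
the operator $1-\Pi$ projects onto $1\otimes\K_1'$. Hence
$\|p_k(1-\Pi)\|=\|p_k\|_2$ and $\|[D,p_k](1-\Pi)\|=\|D_1p_k\|_2$. By
Lemma~\ref{lem:pk},
$\|p_k-\Pi p_k\Pi\|_L\leq6\cdot4^k\sqrt{\lambda_k}$. Setting
$W_k=x_k\Pi$ and using \eqref{eq:choice}, we obtain
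\begin{equation}\label{eq:error}
\|x_kp_kx_k^*-W_kp_kW_k^*\|_L\leq6\cdot2^{-k}.
\end{equation}
The operator $W_k$ sends a word $w$ beginning in $\B_1$ to the word
$x_kw$. It is a partial isometry with $[D,W_k]=E(x_k)W_k$, so that
$$
G_k:=[D,W_kp_kW_k^*]=W_k[D,p_k]W_k^*,\qquad\|G_k\|\leq4r_k .
$$

Let $\Pi_k=W_kW_k^*$, and let $\Pi_k'$ be the projection onto the span
of the words beginning with $x_ky_k$. Then
$\Pi_{k+1}\leq\Pi_k'\leq\Pi_k$, so the projections
$F_k=\Pi_k-\Pi_k'$ are mutually orthogonal. Since $y_k$ is an
eigenvector, $\inner{[D_1,p_k]y_k,y_k}=0$, and this means that
$\Pi_k'G_k\Pi_k'=0$. Therefore
$$
G_k=F_kG_k+\Pi_k'G_kF_k .
$$
As $k$ varies, the first terms have orthogonal ranges, and so do the
adjoints of the second terms. With $H_n=\sum_{k\leq n}r_k^{-2}$, it
follows that
$$
\Big\|\sum_{k\leq n}r_k^{-2}G_k\Big\|
\leq2\Big(\sum_{k\leq n}r_k^{-4}\|G_k\|^2\Big)^{1/2}\leq8\sqrt{H_n}.
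$$
By \eqref{eq:error}, the self-adjoint element
$a_n=\sum_{k\leq n}r_k^{-2}\,x_kp_kx_k^*$ of $\A$ satisfies
\begin{equation}\label{eq:Lan}
L(a_n)\leq8\sqrt{H_n}+6 .
\end{equation}

For $k\leq l$, the vector $W_k^*x_{l+1}$ is a word beginning with
$y_k$, so that
$$
\inner{W_kp_kW_k^*\,x_{l+1},x_{l+1}}=\inner{p_ky_k,y_k}\geq\tfrac14 .
$$
On the other hand $W_k^*1=0$. Let $\psi$ be a weak$^*$ cluster point of
the vector states defined by the words $x_{l+1}$. Using
\eqref{eq:error} once for $\psi$ and once for $\tau$, we get
$\psi(a_n)-\tau(a_n)\geq H_n/4-12$. Together with \eqref{eq:Lan} this
gives, for every $n$,
$$
d_D(\psi,\tau)\geq\frac{H_n/4-12}{8\sqrt{H_n}+6}.
$$
Since $H_n\geq\sum_{k\leq n}1/k\to\infty$, we conclude that
$d_D(\psi,\tau)=\infty$. \qed

\section{Conclusion}

Spectral metric spaces are not closed under reduced free products. The
failure occurs already for commutative filtered factors, and it comes
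from the trace: the points $\ell_k$ approach $\infty$ slowly, while
their masses decrease very fast. For split factors, condition
\eqref{eq:dini} rules out this behaviour, and it leaves a wide margin
for manifolds and tori of any dimension.

Theorem~\ref{thm:main} is complementary to \cite[Thm.~6.1]{OR05}. It
applies to factors that violate the Haagerup-type condition, but we do
not claim that it covers every factor satisfying that condition. We
also do not claim that the exponent $1/3$ in \eqref{eq:dini} is
optimal. It would be interesting to find the exact rate that separates
Theorem~\ref{thm:main} from Theorem~\ref{thm:counter}, and to know
whether the splitting condition can be dropped.

\end{document}
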